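\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{Chords of cylindrically bounded constant mean curvature surfaces in
$\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mazet's theorem on the rotational symmetry of properly
embedded constant mean curvature surfaces contained in a vertical solid cylinder
of $\H^2\times\R$. It rests on the divergence theorem for one explicit vector
field in the plane. Mazet's hypothesis of finite topology is not needed.
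\end{abstract}

\section{Introduction}

The classification of properly embedded annuli of nonzero constant mean
curvature (cmc) in $\R^3$ was obtained in two steps. W.~Meeks \cite{Mee} showed
that such an annulus lies in a solid cylinder, and N.~Korevaar, R.~Kusner and
B.~Solomon \cite{KoKuSo} showed that this confinement forces rotational symmetry.
The four authors then treated hyperbolic space in \cite{KoKuMeSo}.

In $\H^2\times\R$, the cmc surfaces of revolution around a vertical line
$\{o\}\times\R$ are known as \emph{Delaunay surfaces}; we count the spheres among
them. They were described by Hsiang and Hsiang \cite{HsHs}. A set is
\emph{cylindrically bounded} if it lies in $B\times\R$ for some closed disk $B$
of $\H^2$. L.~Mazet \cite{Maz} proved the following statement for surfaces of
finite topology. We prove it with no assumption on the topology
(Theorem~\ref{th:main}).

\begin{quote}
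\textbf{Theorem.} Every cylindrically bounded, properly embedded cmc surface of
$\H^2\times\R$ is invariant under the rotations around some vertical line.
\end{quote}

The only earlier proof we know is Mazet's. It uses Alexandrov reflection, and the
difficulty is that the first contact may occur at infinity. To exclude this, he
shows that the ends converge to Delaunay surfaces, using the area and curvature
estimates of D.~Hoffman, J.~de~Lira and H.~Rosenberg \cite{HoLiRo}. He then
compares the flux of an end with that of an auxiliary cmc graph over an unbounded
domain. This graph requires a gradient estimate, Perron's method, barriers, a
uniqueness theorem and boundary regularity.

The proof below has no moving planes, no study of the ends and no auxiliary
surface. From elliptic theory it uses only the analyticity of cmc surfaces. We
cut the domain bounded by the surface into \emph{chords}, along the orbits of a
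group of horizontal translations. For each chord, we multiply the position of its
midpoint by the difference of the normals at its two ends, projected to the plane
of orbits. Adding over the chords of each orbit gives a vector field $V$ on this
plane. Two short computations show that $\Div V\ge0$, one where $V$ is smooth and
one where chords merge. A cutoff argument then shows that the midpoints are
locally constant, and this gives a plane of symmetry.

Several ideas are borrowed. The field $V$ is suggested by the continuous Steiner
symmetrization of P\'olya and Szeg\H{o}, which slides each chord toward a centered
position and which F.~Brock \cite{Bro1,Bro2} developed into a method for proving
symmetry. Variations of this kind were applied to mean curvature problems for
compact hypersurfaces of Euclidean space, with one chord on each line, by
Y.~Y.~Li, X.~Yan and Y.~Yao \cite{LiYaYa} and by M.~Ghomi \cite{Gho}. The identity
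\eqref{eq:mhck}, and its use to compare two graphs over an unbounded domain, are
due to V.~Miklyukov \cite{Mik}, J.-F.~Hwang \cite{Hwa}, and P.~Collin and R.~Krust
\cite{CoKr}. Mazet uses that method for his uniqueness theorem, and we work in his
coordinates. What we add is that the method applies directly to the whole surface:
the jumps of $V$ have the right sign (Lemma~\ref{lem:jump}), and the vertical flux
controls the error made by the cutoff.

Section~\ref{sec:previous} collects the classical facts we need. In
Section~\ref{sec:chords} we define $V$, state the inequality it satisfies and
deduce the theorem. The inequality is proved in Section~\ref{sec:graphs} where the
orbits are transverse to the surface, and in Section~\ref{sec:contour} in general.

Throughout, surfaces are connected and have no boundary; a disconnected surface is
treated one component at a time. The coordinate on the factor $\R$ is $z$. The
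symbols $\nabla$ and $\Div$ without a subscript, and the dot product, refer to the
Euclidean plane.

\section{Previous results}\label{sec:previous}

We fix a properly embedded cmc surface $\Sigma\subset B\times\R$. Since
$\H^2\times\R$ is diffeomorphic to $\R^3$, the surface separates it into two
components. The complement of $B\times\R$ is connected, so one of them, $\Omega$,
lies in $B\times\R$. Let $N$ be the unit normal pointing out of $\Omega$, and let
$H$ be the constant such that $\Div_\Sigma N=2H$.

\subsection{Flux}

The conservation of the vertical flux \cite{KoKuSo,HoLiRo} gives the only estimate
at infinity that we use.

\begin{lem}\label{lem:flux}
There is a constant $C_0$ such that, for every $L>0$,
$$
\int_{\Sigma\cap\{|z|<L\}}|\nabla_\Sigma z|^2\le C_0L .
$$
\end{lem}

\begin{proof}
Let $\Sigma_t$ and $\Omega_t$ be the sections at height $t$, and let $t_1<t_2$ be
regular values of $z$ on $\Sigma$. We have
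$\Delta_\Sigma z=-2H\langle N,\partial_z\rangle$. The divergence theorem, first on
$\Sigma$ and then for $\partial_z$ on $\Omega$, gives
$$
\int_{\Sigma_{t_2}}|\nabla_\Sigma z|-\int_{\Sigma_{t_1}}|\nabla_\Sigma z|
=-2H\int_{\Sigma\cap\{t_1<z<t_2\}}\langle N,\partial_z\rangle
=2H\big(|\Omega_{t_2}|-|\Omega_{t_1}|\big).
$$
The area $|\Omega_t|$ is at most $|B|$. Hence $\int_{\Sigma_t}|\nabla_\Sigma z|$
is bounded independently of the regular value $t$. We conclude by Sard's theorem
and the coarea formula.
\end{proof}

\subsection{Analyticity}\label{sec:analytic}

Smooth solutions of analytic elliptic equations are analytic \cite{Mor}, so
$\Sigma$ is a real analytic surface. By analytic continuation, two properly
embedded analytic surfaces that share a nonempty open piece are equal.

We also need the local structure of analytic curves. On a real analytic surface,
a \emph{half-branch} at a point $p$ is an arc $\gamma([0,\eps))$, where $\gamma$
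is nonconstant and analytic near $0\in\R$, $\gamma(0)=p$, and $\eps$ is small.

\begin{lem}\label{lem:puiseux}
\begin{enumerate}
\item[(i)] If an analytic function vanishes at $p$, but not identically near $p$,
its zero set near $p$ is the union of $\{p\}$ and finitely many half-branches.
\item[(ii)] A finite union of half-branches at $p$ is a smooth one-dimensional
submanifold in a punctured neighborhood of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is the classical consequence of the Weierstrass preparation theorem and
Puiseux's theorem (see \cite{KrPa}). For (ii), take coordinates centered at $p$
such that the first one is nonconstant on every half-branch. After a change of
parameters, the half-branches are $t\mapsto(\pm t^q,h_i(t))$, with a common
integer $q$ and analytic functions $h_i$. For $t>0$ they are smooth graphs over
the first axis, and $h_i-h_j$ either vanishes identically or has no small positive
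zero.
\end{proof}

\section{The chord field and the main result}\label{sec:chords}

\subsection{The chord field}\label{sec:field}

Fix a geodesic $g$ of $\H^2$. Let $s$ be the arc length along $g$ of the
orthogonal projection onto $g$, and let $r$ be the signed distance to $g$. Then
$\H^2\times\R$ is $\R^3$ with the metric
$$
(\cosh r)^2\dd s^2+\dd r^2+\dd z^2 .
$$
We write $x=(r,z)$. The map $\pi(s,x)=x$ is a Riemannian submersion onto the
Euclidean plane, and $S_t(s,x)=(2t-s,x)$ is the reflection in a vertical plane
orthogonal to $g$. Both $s$ and $r$ are bounded on $\overline\Omega$. In
particular $\pi|_\Sigma$ is proper.

Let $\Sigma(x)=\{s\,|\,(s,x)\in\Sigma\}$ and $\Omega(x)=\{s\,|\,(s,x)\in\Omega\}$.
A \emph{chord} over $x$ is a connected component $(a,b)$ of $\Omega(x)$. Its ends
belong to $\Sigma(x)$.

\begin{lem}\label{lem:finite}
The number of points of $\Sigma(x)$ is finite and locally bounded in $x$.
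\end{lem}

\begin{proof}
If $\Sigma$ contained a segment of a line $\pi^{-1}(x)$, it would contain the
whole line, being closed and analytic. This is impossible since $s$ is bounded on
$\Sigma$. So if $f=0$ is an analytic equation of $\Sigma$ near a point $p$, some
derivative $\partial_s^jf(p)$ is nonzero. By Rolle's theorem, each line
$\pi^{-1}(x)$ meets $\Sigma$ at most $j$ times in a small box around $p$. Finitely
many such boxes cover the part of $\Sigma$ above a compact set.
\end{proof}

We decompose the normal as
$$
N=\mu\,\frac{\partial_s}{\cosh r}+n,\qquad \mu^2+|n|^2=1,
$$
where $n$ is a combination of $\partial_r$ and $\partial_z$, viewed as a vector of
$\R^2$. For $c\in\Sigma(x)$ we write $n_c=n(c,x)$ and $\mu_c=|\mu(c,x)|$.

The Jacobian of $\pi|_\Sigma$ is $|\mu|$. Let $\boC=\{\mu=0\}\subset\Sigma$ be its
critical set and $K=\pi(\boC)$ the \emph{contour}. The contour is closed by
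properness, and it has measure zero by Sard's theorem. Above a connected open set
disjoint from $K$, the surface is a finite covering whose sheets are ordered by
$s$ and transverse to $\partial_s$. There the chords are given by smooth functions
$a_1<b_1<\dots<a_k<b_k$, with $k\ge0$. If $(a,b)$ is one of them, then $\mu<0$ on
the graph of $a$ and $\mu>0$ on the graph of $b$. Since $N$ is orthogonal to these
graphs,
\begin{equation}\label{eq:grad}
(\cosh r)\nabla a=\frac{n_a}{\mu_a},\qquad (\cosh r)\nabla b=-\frac{n_b}{\mu_b}.
\end{equation}

We define the \emph{chord field} $V$ on $\R^2$, and a function $E\ge0$ on
$\R^2\setminus K$, by
$$
V(x)=\cosh r\sum_{(a,b)}(a+b)(n_a-n_b),\qquad
E(x)=\sum_{(a,b)}\frac{|n_a-n_b|^2}{2\mu_b},
$$
where the sums run over the chords over $x$. Both are smooth outside $K$, and $V$
is locally bounded by Lemma~\ref{lem:finite}.

\subsection{The main theorem}

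The next proposition says that $\Div V\ge E$ in the sense of distributions. It is
proved in Sections~\ref{sec:graphs} and~\ref{sec:contour}.

\begin{prop}\label{prop:div}
For every smooth function $\phi\ge0$ with compact support in $\R^2$,
\begin{equation}\label{eq:div}
\int_{\R^2}\phi E\le-\int_{\R^2}V\cdot\nabla\phi .
\end{equation}
\end{prop}

\begin{thm}\label{th:main}
Every cylindrically bounded, properly embedded cmc surface $\Sigma$ of
$\H^2\times\R$ is invariant under the rotations around some vertical line. That
is, $\Sigma$ is a Delaunay surface.
\end{thm}

\begin{proof}
We first show that $E=0$. Let $m(x)=\sum_{(a,b)}\mu_b$. Since $s$ and $r$ are
bounded on $\Sigma$, the Cauchy--Schwarz inequality gives a constant $C_1$ such
that, outside $K$,
$$
|V|\le C_1\sum_{(a,b)}|n_a-n_b|\le C_1\sqrt{2mE}.
$$
We have $\mu^2\le1-\langle N,\partial_z\rangle^2=|\nabla_\Sigma z|^2$. So the area
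formula for $\pi|_\Sigma$ and Lemma~\ref{lem:flux} give
$$
\int_{\{|z|<L\}}m\le\int_{\Sigma\cap\{|z|<L\}}\mu^2\le C_0L .
$$
Let $\chi\ge0$ be smooth, equal to $1$ on $\{|x|\le L\}$ and supported in
$\{|x|<2L\}$, with $|\nabla\chi|\le2/L$. By Proposition~\ref{prop:div} with
$\phi=\chi^2$, the integral $I=\int\chi^2E$ is finite and
$$
I\le2\int\chi|\nabla\chi||V|\le2C_1I^{1/2}\Big(2\int m|\nabla\chi|^2\Big)^{1/2}.
$$
Hence $I\le64C_0C_1^2/L$. Letting $L\to\infty$, we find $E=0$ on $\R^2\setminus K$.

Now take a disk in the nonempty open set $\pi(\Omega)\setminus K$, and a chord
$(a,b)$ over this disk. Since $E=0$, we have $n_a=n_b$, and therefore
$\mu_a=\mu_b$. By \eqref{eq:grad}, $a+b$ is a constant $2t$. So $S_t$ maps the
graph of $a$ onto the graph of $b$. The surfaces $S_t(\Sigma)$ and $\Sigma$ then
share an open piece, and they are equal by Subsection~\ref{sec:analytic}.

Thus, for every geodesic $g$, the surface has a vertical plane of symmetry
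orthogonal to $g$. The projection of $\Sigma$ to $\H^2$ is bounded, so it lies in
a unique smallest closed disk \cite[Proposition~II.2.7]{BrHa}. Let $o$ be the
center of this disk. By uniqueness, every vertical plane of symmetry contains
$\{o\}\times\R$. Letting $g$ run through the geodesics through $o$, we see that
all the vertical planes containing $\{o\}\times\R$ are planes of symmetry. Every
rotation around this line is a product of two of these reflections.
\end{proof}

\section{Horizontal Killing graphs}\label{sec:graphs}

Outside the contour, Proposition~\ref{prop:div} is a statement about pairs of
graphs $s=u(x)$. It follows from their mean curvature equation, which is also in
\cite{Maz} and which we derive in the proof.

\begin{lem}\label{lem:smooth}
On $\R^2\setminus K$ we have $\Div V\ge E$.
\end{lem}

\begin{proof}
Let $(a,b)$ be a chord over a disk $D$ disjoint from $K$, and let $u$ be $a$ or
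$b$. Extend $N$ from the graph of $u$ to $\R\times D$, with components independent
of $s$. The extension has unit length, so along the graph its divergence in
$\H^2\times\R$ equals $\Div_\Sigma N=2H$. The volume element is
$\cosh r\,\dd s\,\dd r\,\dd z$, so this reads
$$
\Div\big((\cosh r)\,n_u\big)=2H\cosh r .
$$
It follows that $(\cosh r)(n_a-n_b)$ is divergence free. By \eqref{eq:grad} and
$|n|^2=1-\mu^2$, the contribution of the chord to $\Div V$ is then
\begin{equation}\label{eq:mhck}
\begin{split}
\Big(\frac{n_a}{\mu_a}-\frac{n_b}{\mu_b}\Big)\cdot(n_a-n_b)
&=\Big(\frac1{\mu_a}+\frac1{\mu_b}\Big)(1-n_a\cdot n_b-\mu_a\mu_b)\\
&=\Big(\frac1{\mu_a}+\frac1{\mu_b}\Big)\frac{|n_a-n_b|^2+(\mu_a-\mu_b)^2}{2}.
\end{split}
\end{equation}
This is at least $|n_a-n_b|^2/(2\mu_b)$.
\end{proof}

\section{The chord field along the contour}\label{sec:contour}

\subsection{The shape of the contour}

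We say that a point of $K$ is \emph{ordinary} if it has a neighborhood $D$ such
that $K\cap D$ is a smooth embedded arc and, for every $p\in\boC\cap\pi^{-1}(D)$,
the unit vector $n(p)$ is normal to this arc at $\pi(p)$. Let $Z$ be the set of
the other points of $K$.

\begin{lem}\label{lem:contour}
The set $Z$ is locally finite in $\R^2$.
\end{lem}

\begin{proof}
Let $x_0\in K$. The analytic function $\mu$ does not vanish identically on any
open piece of $\Sigma$, since such a piece would contain a segment of an orbit of
$\partial_s$. We apply Lemma~\ref{lem:puiseux}(i) at the finitely many points of
$\boC$ above $x_0$. By properness, above a small neighborhood of $x_0$ the set
$\boC$ consists of these points and of finitely many half-branches $\gamma$.

By Lemma~\ref{lem:finite}, each $\pi\circ\gamma$ is nonconstant. So it is a
half-branch at $x_0$, and $(\pi\circ\gamma)'(t)\ne0$ for small $t>0$. By
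Lemma~\ref{lem:puiseux}(ii), $K$ is smooth in a punctured neighborhood of $x_0$.
Since $\mu=0$ along $\gamma$, we also have
$n\cdot(\pi\circ\gamma)'=\langle N,\gamma'\rangle=0$. Hence a punctured
neighborhood of $x_0$ is disjoint from $Z$. As $K$ is closed, the lemma follows.
\end{proof}

\subsection{The jump of $V$}\label{sec:jump}

Around an ordinary point, choose the neighborhood $D$ above to be a thin tubular
neighborhood of a short arc of $K$. Let $D^+$ and $D^-$ be the two components of
$D\setminus K$, and let $\eta$ be the unit normal to $K$ that points into $D^+$.

\begin{lem}\label{lem:jump}
The restrictions of $V$ to $D^\pm$ have continuous extensions $V^\pm$ to
$K\cap D$, and there
$$
V^+\cdot\eta\ \ge\ V\cdot\eta\ \ge\ V^-\cdot\eta .
$$
\end{lem}

\begin{proof}
Exchanging the two sides changes $\eta$ into $-\eta$, so it is enough to treat
$D^+$. Let $(a_j,b_j)$, $1\le j\le k$, be the chords over $D^+$, and let
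$x\in K\cap D$. The point $x$ has arbitrarily small neighborhoods whose
intersection with $D^+$ is connected, so the limit values of $a_j$ at $x$ form an
interval. This interval lies in the finite set $\Sigma(x)$, so it is a point. Thus
$a_j$, and likewise $b_j$, extends continuously to $K\cap D$. Since $n$ is
continuous on $\Sigma$, the extension $V^+$ exists and
\begin{equation}\label{eq:vplus}
V^+=\cosh r\sum_{j=1}^k(a_j+b_j)(n_{a_j}-n_{b_j}).
\end{equation}

We now compare \eqref{eq:vplus} with $V$ at $x$. The terms with $a_j(x)=b_j(x)$
vanish. The other intervals $(a_j(x),b_j(x))$ are disjoint, lie in
$\Omega(x)\cup\Sigma(x)$ and have their ends in $\Sigma(x)$. They cover
$\Omega(x)$, because $\Omega$ is open. So, cutting them at the points of
$\Sigma(x)$, we obtain each chord over $x$ exactly once.

Consider one of these intervals, cut at
$$
a_j(x)=c_0<c_1<\dots<c_l=b_j(x),
$$
and set $w_i=1+n_{c_i}\cdot\eta\ge0$. We claim that $w_i=0$ for $0<i<l$. Indeed,
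near $(c_i,x)$ the line $\pi^{-1}(x)$ stays in $\overline\Omega$, so it is tangent
to $\Sigma$ at this point. Since $x$ is ordinary, $n_{c_i}=\pm\eta$. Moreover, for
small $\tau>0$ we have $a_j(x+\tau\eta)<c_i<b_j(x+\tau\eta)$, so
$(c_i,x+\tau\eta)\in\Omega$. As $N$ points out of $\Omega$, this forces
$n_{c_i}=-\eta$, which is the claim.

The contribution of this interval to $(V^+-V)\cdot\eta/\cosh r$ is therefore
$$
(c_0+c_l)(w_0-w_l)-\sum_{i=1}^l(c_{i-1}+c_i)(w_{i-1}-w_i)
=(c_l-c_1)w_0+(c_{l-1}-c_0)w_l ,
$$
and this is nonnegative.
\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
If the support of $\phi$ is disjoint from $K$, then \eqref{eq:div} follows from
Lemma~\ref{lem:smooth}.

Suppose next that $\phi$ is supported in a neighborhood $D$ as in
Subsection~\ref{sec:jump}. We apply the divergence theorem to $\phi V$ on the
parts of $D^+$ and $D^-$ at distance more than $\eps$ from the arc $K\cap D$, and
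let $\eps\to0$. By Lemma~\ref{lem:smooth}, monotone convergence and
Lemma~\ref{lem:jump},
$$
\int\phi E+\int V\cdot\nabla\phi\le-\int_{K\cap D}\phi\,(V^+-V^-)\cdot\eta\le0 .
$$
With a partition of unity, \eqref{eq:div} follows whenever the support of $\phi$
is disjoint from $Z$.

In general, the support of $\phi$ contains finitely many points of $Z$, by
Lemma~\ref{lem:contour}. Let $\theta_\eps$ be a smooth function with values in
$[0,1]$, equal to $0$ within distance $\eps$ of these points and to $1$ beyond
distance $2\eps$, with $|\nabla\theta_\eps|\le2/\eps$. Then \eqref{eq:div} holds
for $\theta_\eps\phi$. Since $V$ is locally bounded,
$\int\phi|V||\nabla\theta_\eps|=O(\eps)$. Letting $\eps\to0$ and using Fatou's
lemma, we obtain \eqref{eq:div} for $\phi$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{rem*}
Mazet observes that his theorem also holds in $B\times\R\subset\Sph^2\times\R$,
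where $B$ is a disk of radius less than $\pi/2$. The proof above covers this case,
again for any topology. One takes for $B$ the smallest closed disk containing the
projection of $\Sigma$, works over the open hemisphere with the same center $o$,
uses only geodesics $g$ through $o$, and replaces $\cosh r$ by $\cos r$. Replacing
$\cosh r$ by $1$ gives the theorem of Korevaar, Kusner and Solomon on
cylindrically bounded surfaces in $\R^3$.
\end{rem*}

\end{document}
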